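# The middle and central levels problems for subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the $q$-analogue of the middle levels conjecture for every prime power $q$ and every odd dimension $n\ge3$. We also prove that all subspaces of $\mathbb F_q^n$ can then be listed cyclically so that each step adds or removes one dimension. This answers questions of Etzion and of Schwartz. More generally, every symmetric band of levels of the subspace lattice in odd dimension has a Hamilton path between any two subspaces whose dimensions have opposite parity.

## 1. Introduction

Fix a prime power $q$. Let $\mathcal P_q(n)$ be the graph on the subspaces of $\mathbb F_q^n$ in which two subspaces are adjacent if one is a hyperplane of the other. *Level* $j$ consists of the $j$-dimensional subspaces. The graph is bipartite according to the parity of the dimension. For $n=2k+1$ and $0\le\ell\le k$, let $G(n,\ell)$ be the subgraph induced by the levels $\ell,\dots,n-\ell$.

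Two questions were raised in 2013.

* Etzion [2], [3, Problems 96–97] asked whether $G(2k+1,k)$, the doubled Grassmann graph, is Hamiltonian. This is the $q$-analogue of the middle levels problem, and an instance of Lovász's problem on vertex-transitive graphs.
* Schwartz [10] asked whether $\mathcal P_q(n)=G(n,0)$ is Hamiltonian for odd $n$, that is, whether cyclic optimal subspace Gray codes exist. He showed that they do not exist for even $n$.

**Previous results.** Etzion solved the first problem for $k\le2$, and Schwartz used those cycles to treat the second for $n=3,5$.

Recently Bradač and Janzer [1, Corollary 1.4] proved that a sufficiently large bipartite $d$-regular graph with $N$ vertices and second eigenvalue $(1-\delta)d$ is Hamiltonian if $d>(3\delta^{-1}\log N)^{10^8}$. The graph $G(2k+1,k)$ has $\delta>1-q^{-1/2}$ and $\log N=O(\log^2d)$. Their theorem therefore answers the first question outside a finite set of pairs $(q,k)$, a set that includes all pairs with $d\le3^{10^8}$. It does not apply when $\ell<k$, since $G(n,\ell)$ is then far from regular. To my knowledge the second question was open for every $q$ and every odd $n\ge7$.

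For subsets in place of subspaces, the middle levels theorem is due to Mütze [8]. Its version with prescribed ends is due to Gregor, Merino and Mütze [4], and the central levels theorem to Gregor, Mička and Mütze [5].

**New results.** We settle both questions for all parameters, in a stronger form.

**Theorem 1.** *Let $q$ be a prime power, $n=2k+1\ge3$ and $0\le\ell\le k$. Any two vertices of $G(n,\ell)$ of opposite parity are the ends of a Hamilton path. In particular, every edge of $G(n,\ell)$ lies on a Hamilton cycle.*

**Corollary 2.** *For $0\le a<b\le n$, the levels $a,\dots,b$ of $\mathcal P_q(n)$ induce a Hamiltonian graph if and only if $n\ge3$ is odd and $a+b=n$.*

**Corollary 3.** *For $j\ge1$ and every $n\ge2j+1$, levels $j$ and $j+1$ of $\mathcal P_q(n)$ contain a cycle through all of level $j$.*

Corollary 3 gives a Grassmannian Gray code, as in [10], with the additional property that the sums of consecutive subspaces are all distinct.

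The proof is by induction from $n-2$ to $n$. A Hamilton cycle in dimension $n-2$ partitions most subspaces of $\mathbb F_q^n$ into biaffine planes, and an Euler tour puts these planes in order. An integral flow covers the remaining subspaces by a path and cycles, which the planes then absorb. The only outside results needed are Singer's difference sets, Euler's theorem for digraphs and the integrality theorem for network flows.

## 2. Paths in the biaffine plane

Let $\mathbb B$ be the graph with *points* $P(x,z)$ and *lines* $L(y,w)$, where $x,y,z,w\in\mathbb F_q$, and
$$P(x,z)\sim L(y,w)\iff z=w+xy.$$
The *class* of $P(x,z)$ is $x$, the class of $L(y,w)$ is $y$, and an edge between them has *type* $(x,y)$.

For $\alpha\beta\ne0$, the map $(x,z)\mapsto(\alpha x+\alpha',\ \alpha\beta z+\alpha\beta'x)$ induces an automorphism of $\mathbb B$. It acts on point classes by $x\mapsto\alpha x+\alpha'$ and on line classes by $y\mapsto\beta y+\beta'$. Thus, up to automorphism, a choice of point classes $x,x'$ and line classes $y,y'$ is determined by its *pattern*: whether $x=x'$, and whether $y=y'$. The automorphism $P(x,z)\leftrightarrow L(x,-z)$ exchanges points and lines.

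**Lemma 4.** *The graph $\mathbb B$ has an oriented Hamilton cycle whose point-to-line edges are exactly the $q^2$ edges of types $(x,x)$, $x\in\mathbb F_q$. If $q\ge3$, the cycle has two line-to-point edges whose lines have equal classes and whose points have different classes.*

*Proof.* Make $\mathbb F_q^2$ an abelian group by
$$(x,z)*(x',z')=(x+x',\,z+z'+xx').$$
The edges $P(x,z)L(x,z-x^2)$ form a perfect matching. The other points on $L(x,z-x^2)$ have coordinates $(x,z)*(s,0)$ with $s\ne0$. So we need a directed Hamilton cycle in the Cayley digraph with generators $(s,0)$, $s\neq0$.

The group is isomorphic to $(\mathbb Z/h)^r$, with a basis $g_1,\dots,g_r$ chosen among these generators as follows.

* For odd $q$, the group is elementary abelian and $h$ is the characteristic. The elements $(s,0)$ generate it, because $(s,0)*(-s,0)=(0,-s^2)$ and the squares generate $\mathbb F_q$ additively. Extend $g_1=(1,0)$, $g_2=(-1,0)$ to a basis.
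* For even $q$, take $h=4$ and $g_i=(s_i,0)$, where the $s_i$ form a basis of $\mathbb F_q$ over $\mathbb F_2$. This works because $g_i*g_i=(0,s_i^2)$ and the $s_i^2$ also form a basis.

Now use the modular Gray code [6]. Writing the group additively, map the integer with base-$h$ digits $j_1,\dots,j_r$ (least significant first) to $\sum_i(j_i-j_{i+1})g_i$, where $j_{r+1}=0$. This is a bijection. Step $j$, which goes from $j-1$ to $j$ modulo $h^r$, adds $g_i$, where $i$ is the highest position whose digit changes. This gives the cycle.

For odd $q$, steps $h,h+1,h+2$ add $g_2,g_1,g_1$. For even $q\ge4$, steps $2,3,4$ add $g_1,g_1,g_2$. In both cases the first and third of these steps start in the same class and end in different classes. ∎

A *terminal list* $(x_0,\dots,x_r;\,y_0,\dots,y_r)$ consists of point terminals labelled by classes $x_i$ and line terminals labelled by classes $y_i$. A *linkage* is a partition of the vertices of $\mathbb B$ into paths, each with at least two vertices, together with a bijection from terminals to path ends that sends each terminal into its class. A linkage pairs up the terminals. The list is *flexible* if, for every pairing $\nu$ of the terminals, some linkage has a pairing whose union with $\nu$ is a single cycle. A doubled edge counts as a cycle.

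**Lemma 5.**

1. *Every list $(x;y)$ is flexible.*
2. *For $q\ge3$, every list $(x,x';y,y')$ is flexible.*
3. *For $q=2$, the lists $(0,0;0,0)$, $(0,1;0,1)$ and $(0,0,1;0,0,1)$ are flexible.*
4. *Let $q\ge3$. Add to $\mathbb B$ a vertex $X$ adjacent to all points of class $x'$ and a vertex $Y$ adjacent to all lines of class $y'$. For any $x,y$, the resulting graph has a Hamilton path from a point of class $x$ to a line of class $y$.*

*Proof.* We use the cycle of Lemma 4. For (1), delete an edge and apply an automorphism.

Deleting two point-to-line edges, or two line-to-point edges, leaves two paths, each joining a point to a line. Edges of types $(0,0),(0,0)$ give the pattern with two equalities. Edges of types $(0,0),(1,1)$ give the pattern with none. For $q\ge3$, the last assertion of Lemma 4 and the exchange of points and lines give the other two patterns.

Given such a linkage, we obtain a second pairing by an automorphism that fixes the point classes and exchanges $y$ and $y'$. If $y=y'$, we simply exchange the two terminals. Any two distinct pairings of four objects form a single cycle. This proves (2) and the first two cases of (3).

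For the last case of (3), $\mathbb B$ is an 8-cycle $P_0L_0P_1L_1P_2L_2P_3L_3$, where $P_i$ and $L_i$ have class $i\bmod2$. Let $a,a'$ be the point terminals of class $0$, let $b,b'$ be the line terminals of class $0$, and let $c,c'$ be the two terminals of class $1$. The partitions
$$L_0P_1\mid L_1P_2\mid L_2P_3L_3P_0\qquad\text{and}\qquad L_0P_1L_1\mid P_2L_2\mid P_3L_3P_0$$
realize $\mu=\{ca,c'b,a'b'\}$ and all its images under the group generated by $(a\,a')$, $(b\,b')$, $(c\,c')$. Up to this group, $\nu$ is one of
$$\{cc',aa',bb'\},\quad\{cc',ab',a'b\},\quad\{ca',c'a,bb'\},\quad\{cb,c'b',aa'\},\quad\{cb',c'a,a'b\}.$$
Each of these forms a 6-cycle with $\mu$.

For (4), we first find a Hamilton path of $\mathbb B$ with the required end classes that traverses two edges of type $(x',y')$ in the same direction. Again only the pattern matters. Either delete an edge of type $(0,0)$ from the cycle and take $(x',y')=(0,0)$ or $(1,1)$, or delete a line-to-point edge, of type $(x,y)$ with $x\ne y$, and take $(x',y')=(x,x)$ or $(y,y)$. This covers all four patterns, and at least $q-1\ge2$ suitable edges remain. Now replace
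$$\dots P\,L\dots P'\,L'\dots\qquad\text{by}\qquad\dots P\,X\,P'\dots L\,Y\,L'\dots,$$
reversing the middle segment. (Schwartz [10] used this reversal to insert $0$ and $\mathbb F_q^3$.) ∎

## 3. The case $n=3$

Throughout, $V=\mathbb F_q^n$. By Singer's theorem [11], the 1-spaces $P_i$ and 2-spaces $L_i$ of $\mathbb F_q^3$ can be indexed modulo $N=q^2+q+1$ so that $P_j\subset L_i$ exactly when $j-i\in D$. Here every nonzero residue is a difference of two elements of $D$ in exactly one way, so we may assume $0,1\in D$.

The path $P_0L_0P_1L_1\dots P_{N-1}L_{N-1}$ has incident ends. For $s\in D\setminus\{0,1\}$, reversing its tail gives the path
$$P_0L_0\dots P_{s-1}\,L_{N-1}P_{N-1}\dots L_{s-1}.$$
Its ends are not incident: otherwise $1-s\in D$, and $s-0=1-(1-s)$ would be two representations of $s$. The group $\mathrm{GL}(V)$ is transitive on incident pairs and on non-incident pairs, so this settles $G(3,1)$.

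In $G(3,0)$, replace the initial segment $P\,L\,P'\,L'$ of such a path by $P\,0\,P'\,L\,V\,L'$. Up to linear maps and duality, the remaining pairs of ends are covered by
$$0\,P_0L_0\dots L_{N-1}\,V\qquad\text{and}\qquad0\,P_0L_0\dots L_{N-2}\,V\,L_{N-1}P_{N-1}.$$

## 4. The induction step

Let $k\ge2$ and $G=G(n,\ell)$, and assume Theorem 1 in dimension $m=n-2=2k-1$. Write
$$V=\langle e\rangle\oplus W\oplus\langle p\rangle,\qquad H=W\oplus\langle p\rangle,\qquad\dim W=m.$$
A subspace $U$ lies *over* $A\le W$ if $A$ is the projection of $U\cap H$ to $W$ along $p$. For $\varphi\in A^*$, put $\Gamma(\varphi)=\{s+\varphi(s)p:s\in A\}$. There are four kinds of subspaces over $A$. In the table, $a=\dim A$, $t\in W$ and $z\in\mathbb F_q$.

| kind | condition | form | dimension | number |
|---|---|---|---|---|
| core | $p\in U\subseteq H$ | $A+\langle p\rangle$ | $a+1$ | $1$ |
| horizontal | $p\notin U\subseteq H$ | $\Gamma(\varphi)$ | $a$ | $q^a$ |
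| vertical | $p\in U\not\subseteq H$ | $A+\langle p,e+t\rangle$ | $a+2$ | $q^{m-a}$ |
| generic | $p\notin U\not\subseteq H$ | $\Gamma(\varphi)+\langle e+t+zp\rangle$ | $a+1$ | $q^{m+1}$ |

Put $\ell'=\max(\ell-1,0)$, and let $G'=G(m,\ell')$, viewed on the subspaces of $W$. The generic and core vertices of $G$ are exactly those lying over vertices of $G'$. The core vertices induce a copy of $G'$.

Let $Z$ be the group of maps that fix $H$ pointwise and send $e$ to $e+zp$, $z\in\mathbb F_q$. It fixes every non-generic subspace.

Let $U,U'$ be the prescribed ends. Call the case $\{U,U'\}=\{0,V\}$ *exceptional*. Otherwise we may assume that $U\notin\{0,V\}$ and, by duality, that $\dim U'<\dim U$. Some hyperplane then contains $U'$ but not $U$. It is not a union of two proper subspaces, so it contains a vector outside $U\cup U'$. We may therefore assume that $U$ is generic and $U'$ is horizontal. The linear automorphisms preserving $p$ and $H$ preserve the four kinds and are transitive on generic subspaces of each dimension. So we remain free to move $U$ to any generic subspace of its dimension.

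Take a Hamilton cycle $\mathcal C=A_1A_2\dots A_{2r}$ of $G'$. In the non-exceptional case, number it so that $\dim A_1=\dim U-1$. Let $F$ be its perfect matching with edges $f_i=A_{2i-1}A_{2i}$.

### 4.1. Partitioning the generic vertices into planes

Let $A\subset B$ be an edge of $F$, with $B=A\oplus\langle d\rangle$. Choose a horizontal $S=\Gamma(\varphi)$ over $A$ and a vertical $T=B+\langle p,e+t\rangle$ over $B$. The generic subspaces
$$P(x,z)=S+\langle e+t+xd+zp\rangle,\qquad L(y,w)=S+\langle e+t+wp,\ d+yp\rangle$$
induce a copy of $\mathbb B$ in $G$. We call it the *plane* with *bottom* $S$ and *top* $T$. Its classes are $Z$-orbits. It is a *middle plane* if $\dim A=k-1$.

The planes partition the generic vertices of $G$. Indeed, a generic subspace $C$ over $A$ or $B$ lies in exactly one of them, namely the one with $S=C\cap(A+\langle p\rangle)$ and $T=C+B+\langle p\rangle$.

Each plane has the *boundary vertices*
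$$X_x=A+\langle p,e+t+xd\rangle,\qquad Y_y=S+\langle d+yp\rangle\qquad(x,y\in\mathbb F_q).$$
The $X_x$ are the vertical subspaces over $A$ contained in $T$, and the $Y_y$ are the horizontal subspaces over $B$ containing $S$. They all belong to $G$. The vertex $X_x$ is adjacent to all points of class $x$, and $Y_y$ to all lines of class $y$. If $S\in G$, it is adjacent to all points and all $Y_y$. If $T\in G$, it is adjacent to all lines and all $X_x$.

### 4.2. Ordering the planes

**Lemma 6.** *Let $K_i$, $i\in\mathbb Z/r$, be subgroups of equal order of a finite abelian group $E$, with $\sum_iK_i=E$. The pairs $(i,C)$, where $C$ is a coset of $K_i$, can be ordered cyclically so that each $(i,C)$ is followed by some $(i+1,C')$ with $C\cap C'\ne\varnothing$.*

*Proof.* Form a digraph with nodes $(i,\xi+K_i+K_{i+1})$, $\xi\in E$. Regard $(i,\xi+K_i)$ as an arc from $(i-1,\xi+K_{i-1}+K_i)$ to $(i,\xi+K_i+K_{i+1})$. Since $|K_i|=|K_{i+1}|$, each node has equal indegree and outdegree.

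Each $\xi\in E$ defines a closed walk, and these walks cover the digraph. The walks of $\xi$ and $\xi'$ share an arc if $\xi-\xi'$ lies in some $K_i$. Hence the digraph is connected and has an Euler tour. Finally, a coset of $K_i$ and a coset of $K_{i+1}$ intersect whenever they lie in one coset of $K_i+K_{i+1}$. ∎

Take $E=W^*\oplus W$, and for $f_i=\{A\subset B\}$ put $K_i=A^\perp\oplus B$. These groups all have order $q^{m+1}$. Their sum is $E$, because $\mathcal C$ visits all subspaces of dimensions $k-1$ and $k$. The planes over $f_i$ are indexed by $(\varphi,t+B)\in A^*\oplus W/B=E/K_i$.

For $(\psi,t)\in E$ and $A\le W$, consider the $Z$-orbit
$$O_A(\psi,t)=\{\Gamma(\psi|_A)+\langle e+t+zp\rangle:z\in\mathbb F_q\}.$$
If $A$ is an end of $f_i$, this orbit is a class of the plane $(\psi,t)+K_i$. If $A$ and $A'$ are adjacent in $G'$, then $O_A(\psi,t)$ and $O_{A'}(\psi,t)$ are joined in $G$ by a perfect matching.

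Lemma 6 therefore gives a cyclic order $\Pi_1,\dots,\Pi_M$ of all planes, with $\Pi_1$ over $f_1$, that has the following property.

> Each plane over $f_i$ has an *entrance class* over $A_{2i-1}$ and an *exit class* over $A_{2i}$. The exit class of each plane is perfectly matched in $G$ to the entrance class of the next.

One of these two classes consists of points and the other of lines. Relabel each plane by an automorphism of $\mathbb B$ so that both have label $0$, and relabel its boundary vertices accordingly.

Let $u$ be the boundary vertex of $\Pi_M$ adjacent to its exit class. In the non-exceptional case, move $U$ into the entrance class of $\Pi_1$ and put $v=U'$. In the exceptional case, let $v$ be the boundary vertex of $\Pi_1$ adjacent to its entrance class. In both cases, $u$ and $v$ have opposite parity and each is horizontal or vertical.

### 4.3. Covering the horizontal and vertical vertices

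Define the *height* of a horizontal vertex over $A$ to be $\dim A$, and that of a vertical vertex over $A$ to be $m-\dim A$. For both kinds, the heights occurring in $G$ are $\ell,\dots,J$, where $J=\min(m,n-\ell)\ge k+1$.

Let $N_j$ be the number of $j$-spaces in $W$. Each kind has $q^jN_j$ vertices of height $j$. We have $N_j=N_{m-j}$ and
$$\frac{N_{j+1}}{N_j}=\frac{q^{m-j}-1}{q^{j+1}-1}<q^{-2(j-k+1)}\qquad(k\le j<m).\tag{1}$$

We define a multigraph $R$ on the horizontal and vertical vertices of $G$. It has three sorts of edges.

* **Rungs** are the edges of $G$ of the form $SY_y$ or $X_xT$ for some plane, each taken once.
* **Stairs** are separate copies of all edges of $G$ that join two horizontal vertices, or two vertical vertices, of heights at least $k$.
* **Links** are new edges $X_xY_y$, each belonging to one plane. They are chosen as follows.
  * If $q=2$, each plane has the two links $X_0Y_0$ and $X_1Y_1$.
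  * If $q\ge3$, each non-middle plane has all $q^2$ links.
  * If $q\ge3$, each middle plane has one link. Among the $q^{k-1}$ middle planes with a given bottom, use each of the $q$ possible ends $Y_y$ equally often. Independently, do the same for the ends $X_x$ among those with a given top. This is possible since $k\ge2$.

The multigraph $R$ is bipartite by parity of dimension. Over an edge $A\subset B$ of $F$, the links form a biregular graph between the vertical vertices over $A$ and the horizontal vertices over $B$. The horizontal rungs and the vertical rungs over this edge also form biregular graphs. So do the stairs of one kind between two consecutive heights.

**Lemma 7.** *The multigraph $R$ is connected.*

*Proof.* Every horizontal subspace lies in a complement of $\langle p\rangle$ in $H$. Such a complement has dimension $m\ge k+1$, so its levels $k,\dots,J$ induce a connected graph. Two complements meet in dimension at least $2k-2\ge k$. Hence the stairs connect all horizontal vertices of height at least $k$. By duality, the same holds for vertical vertices.

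Some edge of $F$ joins levels $k-1$ and $k$. Otherwise $F$ would perfectly match the levels $k,\dots,m-\ell'$, whose sizes strictly decrease and so have nonzero alternating sum. A link over such an edge joins the two connected sets just found.

Finally, a vertex of height less than $k$ lies over a vertex of $G'$, so it lies on a link or is joined by a rung to a vertex on a link. The heights of the ends of a link add up to $m+1=2k$, so one of them is at least $k$. ∎

We impose two capacity conditions on nonnegative edge weights in $R$.

* **(C1)** At each vertex, the stairs leading to greater height have total weight at most $1$.
* **(C2)** If $q=2$, each link has weight at most $1$. If $q\ge3$, the links of each non-middle plane have total weight at most $1$.

**Lemma 8.** *There are strictly positive edge weights on $R$ with total $2$ at every vertex that satisfy (C1) and (C2) with strict inequality.*

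*Proof.* We construct weights with total $1$ at every vertex, and then double them.

For $\ell'\le j\le k-1$, put $\beta_j=q^j$ if $j\ge\ell$, and $\beta_j=0$ otherwise. For a parameter
$$\tau\in[\,2\beta_{k-1},\ q^k+\beta_{k-1}\,],$$
put $\beta_j=\tau-\beta_{m-j}$ for $k\le j\le m-\ell'$, and $\beta_j=0$ for $j>m-\ell'$. Define
$$\rho_j=q^j-\beta_j\quad(k\le j\le J),\qquad\sigma_J=0,\qquad\sigma_{j-1}=\rho_jN_j-\sigma_j\quad(k<j\le J).$$

We have $0\le\beta_j\le q^k+q^{k-1}$ and $q^2-q-1\ge1$. Thus $q^{j-2}\le\rho_j\le q^j$ for $j\ge k+1$. By (1), the numbers $\rho_jN_j$ for $k+1\le j\le J$ are positive and strictly decreasing. Therefore
$$0<\sigma_j\le\rho_{j+1}N_{j+1}<q^{j-1}N_j\qquad(k\le j<J).\tag{2}$$

At the left endpoint of the interval for $\tau$, we have $\rho_k\ge q^{k-1}$ and so $\rho_kN_k>\sigma_k$. At the right endpoint, $\rho_kN_k=0<\sigma_k$. By continuity we can fix an interior value of $\tau$ with $\rho_kN_k=\sigma_k$. The sequence $\beta_{\ell'},\dots,\beta_{m-\ell'}$ is then strictly increasing.

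Over each edge $A\subset B$ of $F$, with $a=\dim A$, spread the following total weights uniformly:

* $\beta_a$ on the horizontal rungs;
* $\beta_{m-a-1}$ on the vertical rungs;
* $\beta_{a+1}-\beta_a$ on the links.

A prescribed total is zero exactly when the corresponding rungs are absent. Since $\beta_j+\beta_{m-j}=\tau$ for $\ell'\le j\le m-\ell'$, every vertex of height $j$ receives $\beta_j/q^j$.

For each of the two kinds and each $k\le j<J$, spread $\sigma_j$ uniformly on the stairs between heights $j$ and $j+1$. A vertex of height $j\ge k$ receives a further $\rho_j/q^j$. Every vertex now has total $1$.

After doubling, the quantity in (C1) at height $j\ge k$ is $2\sigma_j/(q^jN_j)<2/q\le1$, by (2). For (C2), note that there are $q^{2k-2}$ planes over each edge of $F$. The increment $\beta_{a+1}-\beta_a$ is less than $q^k$ if $a=k-1$, and at most $q^{k-1}$ otherwise. So for $q=2$, each link has weight less than $2q^k/(2q^{2k-2})\le1$. For $q\ge3$, each non-middle plane has total link weight at most $2/q^{k-1}<1$. ∎

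**Lemma 9.** *There is a multiset $R_0$ of edges of $R$, satisfying (C1) and (C2), in which $u$ and $v$ have degree $1$ and all other vertices have degree $2$. It contains a link, and each of its cycles contains a rung or a link.*

*Proof.* By Lemma 7, $R$ has a path from $u$ to $v$, necessarily of odd length. Start with the weights of Lemma 8, and alternately subtract and add a small $\varepsilon>0$ along this path. Add a new edge $uv$ with weight $\varepsilon$ and capacity $1$. All vertex totals are again $2$, and all capacities are respected.

These conditions describe a network flow with integer data. Even vertices supply two units and odd vertices demand two units. Each set of edges constrained in (C1) or (C2) is a complete bipartite graph (possibly a star or a single edge), and these sets are disjoint. Each can therefore be represented by routing its flow through one arc of capacity $1$. Some feasible flow is positive on the new edge, so by the integrality theorem some integral feasible flow has value $1$ on it. Deleting the new edge gives $R_0$.

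A cycle consisting only of stairs would violate (C1) at a vertex of least height.

Finally, put $M_j=q^jN_j$. These numbers decrease on both sides of $j=k$, with $M_{k-1}=M_k/q$ and $M_{k+1}<M_k/q$. Hence
$$I=\sum_{j=\ell}^J(-1)^{j-k}M_j\ge M_k-M_{k-1}-M_{k+1}>0.$$
The sum of the $R_0$-degrees of the horizontal vertices, taken with signs $(-1)^{j-k}$, is at least $2I-1>0$. Rungs and stairs contribute zero to this sum, so $R_0$ contains a link. ∎

### 4.4. Adding the core vertices

We modify $R_0$ to a multigraph $Q$ on all non-generic vertices of $G$.

In the non-exceptional case, take one copy of a link $XY$ of $R_0$, lying over $A\subset B$. The vertex $X$ is adjacent to $A+\langle p\rangle$, and $Y$ is adjacent to $B+\langle p\rangle$. Replace the link by the path from $X$ to $Y$ that follows $\mathcal C-AB$ through all core vertices. Links are the only edges of $R$ between horizontal and vertical vertices, so each cycle of $R_0$ has an even number of them. Thus no cycle loses its last link.

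In the exceptional case, $0$ and $V$ have degree $2$ in $R_0$ and lie only on rungs. Delete one copy each of rungs $0Y$ and $XV$. Here $Y$ lies over a 1-space and $X$ over an $(m-1)$-space. By induction, $G'$ has a Hamilton path between these two subspaces. Use it to join $Y$ to $X$ through all core vertices, and add a *dummy edge* $0V$. A cycle through the dummy edge contains the remaining rung at $0$. A cycle through the core vertices that avoids the dummy edge must return from vertical to horizontal vertices by a link.

In both cases we have the following.

> $Q$ is a disjoint union of a $u$–$v$ path and cycles, covering all non-generic vertices. Every cycle contains a rung or a link, and the links satisfy (C2). All edges other than links and the dummy edge are edges of $G$.

### 4.5. Assembling the Hamilton path

Set aside the cycles of $Q$ that contain no link.

If a link $XY$ occurs twice in $Q$, it forms a component of $Q$. By (C2), we then have $q\ge3$, and $XY$ is the only link of a middle plane. Remove this component and *enlarge* that plane by $X$ and $Y$. By Lemma 5(4), the enlarged plane has a Hamilton path from its entrance class to its exit class. We use this path as its linkage.

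Form a multigraph $\Omega$ whose nodes are the planes and the remaining vertices of $Q$. Its edges are:

* the remaining edges of $Q$, with each link $XY$ of a plane $\Pi$ replaced by $X\Pi$ and $\Pi Y$;
* the edges $\Pi_1\Pi_2,\dots,\Pi_{M-1}\Pi_M$ and $\Pi_Mu$;
* a formal edge $v\Pi_1$.

Every remaining cycle of $Q$ has a link, so $\Omega$ is connected. Every node that is not a plane has degree $2$.

Regard the edges at a plane as terminals. Its two edges on the route $v,\Pi_1,\dots,\Pi_M,u$ correspond to its entrance and exit classes, and give the list $(0;0)$. Each link $X_xY_y$ adds a point terminal $x$ and a line terminal $y$. By (C2) and Lemma 5, the resulting list is flexible.

**Obtaining one trail.** This step is in the spirit of Kotzig [7]. Choosing a linkage in every plane pairs up the edges at each node, and so splits $\Omega$ into closed trails. Choose linkages that minimize the number of trails.

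Suppose that two different trails visit a plane. The portions outside this plane of all trails visiting it define a pairing $\nu$ of its terminals. By flexibility, another linkage merges these trails into one, contradicting minimality. So no node lies on two trails. Since $\Omega$ is connected, there is just one trail.

**Realizing the trail in $G$.** An edge of $\Omega$ from a plane to one of its boundary vertices gives an edge of $G$, because that vertex is adjacent to the whole class of the terminal.

For $j=2,\dots,M$ in turn, apply an element of $Z$ to the linkage in $\Pi_j$ so that its entrance end becomes adjacent to the exit end in $\Pi_{j-1}$. This is possible because the two classes are perfectly matched and $Z$ is transitive on each class. It changes neither the pairing nor the classes of the ends.

Deleting the formal edge now leaves a path from a vertex in the entrance class of $\Pi_1$ to $v$. It covers every vertex of $G$ except those on the cycles set aside.

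**Absorbing the remaining cycles.** From each cycle set aside, delete one copy of a rung.

* If the rung is $SY_y$ for a plane $\Pi$, we are left with a path from $S$ to $Y_y$. Take an edge $PL$ of the long path inside $\Pi$ with $L$ of class $y$, and replace it by $P\,S\dots Y_y\,L$.
* If the rung is $X_xT$ for a plane $\Pi$, take such an edge with $P$ of class $x$, and replace it by $P\,X_x\dots T\,L$.

The edges $PL$ can be chosen distinct. Indeed, the cycles are disjoint, so each plane is used at most once through its bottom and once through its top. Every vertex of a plane lies on an edge of the long path inside that plane, with the possible exception of one point and one line in an enlarged plane, where $q\ge3$. Hence each class meets at least two such edges.

We now have a path through all vertices of $G$, from the entrance class of $\Pi_1$ to $v$. In the non-exceptional case, an element of $Z$ moves its first vertex to $U$ and fixes $v=U'$. In the exceptional case, $v$ is adjacent to the first vertex, so the path closes to a spanning cycle containing the dummy edge. Deleting that edge gives a Hamilton path of $G$ from $0$ to $V$. This proves Theorem 1. ∎

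## 5. Proofs of the corollaries

*Proof of Corollary 2.* Sufficiency is Theorem 1. For necessity, we show that in all other cases the alternating sum of the level sizes is nonzero. The one exception is $n=1$, where the graph is a single edge.

If $n$ is even and the band contains level $n/2$, that level is more than $q\ge2$ times as large as either neighbouring level. The level sizes decrease away from it, so the sum is nonzero.

Otherwise, cancel the pairs of levels $j$ and $n-j$ that lie in the band. Such pairs occur only for odd $n$, and then have equal sizes and opposite parity. Unless $n$ is odd and $a+b=n$, a nonempty run of consecutive levels with strictly monotone sizes remains. Its alternating sum is nonzero. ∎

*Proof of Corollary 3.* We use induction on $n$, following the analogous reduction for subsets (see [9]). The case $n=2j+1$ is Theorem 1. For larger $n$, write $V=W\oplus\langle p\rangle$ with $\dim W=n-1$, and define $\Gamma$ as before. Take a cycle $A_1B_1A_2B_2\dots$ in levels $j$ and $j+1$ of $W$ through all the $j$-spaces $A_i$.

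The $j$-spaces of $V$ not containing $p$ are the spaces $\Gamma(\varphi)$ with $\varphi\in A_i^*=W^*/A_i^\perp$. Lemma 6, with $K_i=A_i^\perp$, orders them cyclically so that consecutive ones have the form $\Gamma(\psi|_{A_i})$ and $\Gamma(\psi|_{A_{i+1}})$ for some $\psi\in W^*$. Join these through $\Gamma(\psi|_{B_i})$. Each connecting space determines $i$ and its predecessor, so the connecting spaces are distinct and we obtain a cycle.

Levels $j-1$ and $j$ of $W$ contain a path through all $(j-1)$-spaces whose ends are $j$-spaces meeting in dimension $j-1$. This is clear for $j=1$. For $j>1$, the cycle given by induction misses some $j$-space $A'$, because level $j$ is larger than level $j-1$. Open that cycle at a hyperplane of $A'$ and attach $A'$.

After a linear map, the ends of this path are $A_1$ and $A_2$. Add $\langle p\rangle$ to each of its vertices, and substitute the resulting path for one connecting space $\Gamma(\psi|_{B_1})$. The new cycle contains every $j$-space of $V$. ∎

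Two questions remain open: the length of a longest cycle in $\mathcal P_q(n)$ for even $n$, and whether there are optimal subspace Gray codes with encoding and decoding as fast as Schwartz obtained for the Grassmannian.
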